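# Quasidiagonality and lifting for full amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boca proved that quasidiagonality and the lifting property pass to unital full free products. We extend both theorems to amalgamated free products. Over an arbitrary subalgebra, the product is quasidiagonal if and only if the factors embed compatibly in one quasidiagonal algebra. In particular, $A*_CA$ is quasidiagonal whenever $A$ is. For the lifting property we determine exactly which subalgebras may be amalgamated: the scattered ones if the factors are nuclear, and only the finite-dimensional ones in general. We also give an amalgam of two locally finite groups whose full C\*-algebra is not quasidiagonal.

## 1. Introduction

C\*-algebras, inclusions and homomorphisms are unital, apart from evident ideals and corners. We write cp and ucp for (unital) completely positive, and (L)LP for the (local) lifting property. Throughout, $C$ is a common subalgebra of algebras $A_i$, and $P=*_CA_i$ is the full amalgamated free product. Maps defined on the $A_i$ are *compatible* if they agree on $C$.

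A *QD approximation* of $A$ is a net of ucp maps $\varphi_\lambda:A\to M_{k(\lambda)}$ such that
$$\|\varphi_\lambda(ab)-\varphi_\lambda(a)\varphi_\lambda(b)\|\to0,\qquad \|\varphi_\lambda(a)\|\to\|a\|\qquad(a,b\in A).$$
The algebra is *quasidiagonal* (QD) if it has one. Nets $\varphi_{i,\lambda}:A_i\to M_{k(\lambda)}$ are *asymptotically compatible* if $\|\varphi_{i,\lambda}(c)-\varphi_{j,\lambda}(c)\|\to0$ for all $c\in C$ and all $i,j$. A separable algebra is *MF* if it embeds in some $\prod M_{k_n}/\bigoplus M_{k_n}$.

### Previous results

Boca [Bo2] proved that $P$ is QD when $C=\mathbb C$ and the $A_i$ are QD. Li, Hadwin, Li, Ma and Shen [L+] gave a sufficient condition when $C$ is finite-dimensional. It applies to AF factors with compatible faithful traces. For arbitrary $C$, the best results I know concern the weaker MF property. Shulman [Sh] proved that a separable product $A_1*_CA_2$ is MF if and only if the factors embed compatibly in $\prod M_n/\bigoplus M_n$. She also proved that $C^*(G_1*_HG_2)$ is MF for all amenable groups $G_1,G_2$.

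Over $C=\mathbb C$, the LLP and the separable LP pass to $P$ by Pisier [Pi1] and Boca [Bo2]. Ozawa [Oz] and Enders–Shulman [ES] extended these results, respectively, to finite-dimensional $C$. Some restriction is needed: $C^*(\mathbb Z^2\rtimes SL_2(\mathbb Z))$ is an amalgam of nuclear algebras and fails the LLP [ISW].

### New results

**Theorem A.** *For any family $(A_i)$ and any common subalgebra $C$, the following are equivalent.*

- *(a) $P$ is QD.*
- *(b) The $A_i$ have compatible embeddings into one QD algebra.*
- *(c) The $A_i$ have QD approximations $\varphi_{i,\lambda}:A_i\to M_{k(\lambda)}$ that are compatible for each $\lambda$.*

*In particular, $A*_CA$ is QD for every QD algebra $A$ and every $C\subset A$.*

No separability, nuclearity or conditional expectation is assumed. Boca's theorem is the case $C=\mathbb C$, where the minimal tensor product verifies (b).

Shulman's criterion suggests that asymptotic compatibility might suffice in (c). This depends on $C$. An algebra $C$ is *scattered* if $C^{**}$ is a product of type I factors. Equivalently, every self-adjoint element has countable spectrum [Je, Hu]. Examples are $C(X)$ for countable compact $X$ and the unitized compact operators. Scattered algebras are nuclear.

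**Theorem B.** *Let the family be finite. Suppose that $C$ is finite-dimensional, or that $C$ is scattered and the $A_i$ are exact. Then $P$ is QD if and only if the $A_i$ have asymptotically compatible QD approximations.*

**Theorem C.** *Let $K$ be the Cantor set. There are AF algebras $B_1,B_2\supset C(K)$ with compatible faithful traces and asymptotically compatible QD approximations such that $B_1*_{C(K)}B_2$ is not QD. There is also an amalgam of two countable locally finite groups over an abelian subgroup whose full C\*-algebra is not QD.*

Both algebras in Theorem C are MF by [Sh].

**Theorem D.** *Let $C$ be a subalgebra of a separable algebra $\widetilde C$.*

1. *Suppose $\widetilde C$ is nuclear. Then $A_1*_CA_2$ has the LP for all separable nuclear $A_1,A_2\supset C$ if and only if $C$ is scattered.*
2. *Suppose $\widetilde C$ has the LP. Then $A_1*_CA_2$ has the LP for all separable $A_1,A_2\supset C$ with the LP if and only if $C$ is finite-dimensional.*

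*In both parts the counterexamples fail even the LLP.*

The hypothesis on $\widetilde C$ only says that admissible factors exist. The "if" direction of (2) is due to [ES], and the finite-dimensional case of Theorem B is close to [L+].

Fournier-Facio and Willett [FW, §3.7] record as open whether amalgamation of groups over $\mathbb Z$ preserves the (L)LP. Theorem D(1) with $C=C^*(\mathbb Z)$ answers the C\*-algebraic version negatively. Our factors are not constructed as group algebras, and we do not settle the question for groups.

### Tools

We freely use the theorems of Stinespring, Arveson and Choi–Effros, and multiplicative domains; see [BO]. We also use the following facts.

**(T1)** Quasidiagonality is invariant under homotopy equivalence [Vo; BO, §7.3]. It passes to subalgebras, direct products, minimal tensor products and inductive limits with injective maps.

**(T2)** If $A$ has the LLP, then $A\otimes_{\min}B(\ell^2)=A\otimes_{\max}B(\ell^2)$ [Ki1].

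**(T3)** A separable $A$ has the LP if and only if $A\otimes_{\rm nor}M=A\otimes_{\max}M$ for every von Neumann algebra $M$ [Ki2, Pi2]. The nor norm is the supremum over commuting pairs of representations that are normal on $M$. If $\rho$ is a normal representation of $M$ and $\Phi:A\to\rho(M)'$ is ucp, then $\Phi\times\rho$ is ucp on $A\otimes_{\rm nor}M$ [Bo2, Remark 2].

**(T4)** Let $\delta$ be a self-adjoint completely bounded map from an operator system in $A$ to $M_k$. Then $\delta$ is the restriction of $\delta^+-\delta^-$, where $\delta^\pm:A\to M_k$ are cp and $\|\delta^++\delta^-\|\le\|\delta\|_{cb}$ (Wittstock; [Pa, Ch. 8]).

**(T5)** If $A$ is exact and $X\subset A^{**}$ is a finite-dimensional operator system, then the inclusion of $X$ is a pointwise weak\* limit of contractive cp maps $X\to A$ (Kirchberg; [BO, Ch. 9]).

If cp maps satisfy $\varphi_n(1)\to1$, we *normalize* them by conjugating with $\varphi_n(1)^{-1/2}$. This preserves compatibility.

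## 2. Extension and homotopy

Fix an infinite cardinal $\aleph$ at least as large as the dimensions of all given representations and of the universal representations involved. Let $\Omega_D$ be the $\aleph$-fold multiple of the universal representation of $D$. If $B\subset D$ and $\rho$ is a representation of $B$ of dimension at most $\aleph$, possibly zero, then
$$\rho\oplus\Omega_D|_B\cong\Omega_B.\tag{1}$$
Indeed, the left side is a sum of at most $\aleph$ cyclic representations, so it is contained in $\Omega_B$. It contains $\Omega_B$ because states of $B$ extend to $D$. The Schröder–Bernstein theorem for representations gives (1).

In particular, the $\Omega_{A_i}$ can be realized compatibly on one space, so each $A_i$ embeds in $P$.

Part (a) of the next lemma is the Davidson–Kakariadis form [DK] of Boca's extension theorem [Bo1].

**Lemma 2.1.** *Let $\varphi_i:A_i\to B(H)$ be compatible ucp maps.*

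*(a) They extend to a ucp map $P\to B(H)$.*

*(b) Suppose they take values in a von Neumann algebra $N$. If $C$ is nuclear, or if there are conditional expectations $A_i\to C$, then the extension can be chosen with values in $N$.*

*Proof.* (a) Let $\pi_i$ be a Stinespring dilation of $\varphi_i$. The space $\overline{\pi_i(C)H}$ carries the minimal dilation $\rho$ of the common restriction to $C$. We may therefore identify these spaces with one space $H_0\supset H$ and write $\pi_i|_C=\rho\oplus\rho_i$. By (1), a unitary fixing $H_0$ conjugates $\pi_i\oplus\Omega_{A_i}$ to a representation whose restriction to $C$ is $\rho\oplus\Omega_C$. These representations define a representation of $P$. Compress it to $H$.

(b) Either hypothesis makes $C\otimes_{\max}N'\to A_i\otimes_{\max}N'$ injective. Apply (a) to the ucp maps $\varphi_i\times\mathrm{id}$ on $A_i\otimes_{\max}N'$, amalgamated over $C\otimes_{\max}N'$. The extension is the identity on $N'$, so it is an $N'$-bimodule map. The image of $P$ in this amalgam commutes with $N'$, so it is mapped into $N''=N$. ∎

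The next lemma combines two known devices. Shulman [Sh] conjugates one factor by a unitary commuting with $C$. Brown and Ozawa [BO, Prop. 7.4.5] deform unitaries inside a von Neumann algebra.

**Lemma 2.2.** *Let $\theta:P\to D$ be a homomorphism that is injective on each $A_i$. There are a representation $\Sigma:D\to B(H)$ and a point-norm continuous path of representations $\pi_s:P\to B(H)$, $0\le s\le1$, with $\pi_0=\Sigma\theta$ and $\pi_1$ faithful.*

*Proof.* Let $\pi$ be a faithful representation of $P$, and put $\Sigma=\Omega_D$. By (1), the restrictions of $\Sigma\theta$ and $\pi\oplus\Sigma\theta$ to $A_i$ are both equivalent to $\Omega_{A_i}$. Choose unitaries $w_i$ with
$$w_i\,\Sigma\theta(a)\,w_i^*=(\pi\oplus\Sigma\theta)(a)\qquad(a\in A_i),$$
and let $w$ be one of them. Each $w^*w_i$ lies in the von Neumann algebra $\Sigma\theta(C)'$. It therefore equals $e^{h_i}$ for a bounded skew-adjoint $h_i\in\Sigma\theta(C)'$.

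The representations
$$\pi_s(a)=e^{sh_i}\,\Sigma\theta(a)\,e^{-sh_i}\qquad(a\in A_i)$$
are compatible, so they define a representation of $P$. The path is norm continuous on generators, hence on every element. Finally, $\pi_1=w^*(\pi\oplus\Sigma\theta)w$ is faithful. ∎

## 3. Theorem A and its consequences

*Proof of Theorem A.* The implications (a)⇒(b)⇒(c) are immediate. Assume (c). By Lemma 2.1, the maps $\varphi_{i,\lambda}$ extend to ucp maps $\Phi_\lambda:P\to M_{k(\lambda)}$. These induce a ucp map
$$\theta:P\to Q=\prod_\lambda M_{k(\lambda)}\Big/\{(x_\lambda):\lim_\lambda\|x_\lambda\|=0\}.$$
Its multiplicative domain contains every $A_i$. So $\theta$ is a homomorphism, and it is isometric on each $A_i$. Take $\Sigma$ and $\pi_s$ from Lemma 2.2.

Since $Q$ need not be QD, we form mapping cylinders over the products of matrix algebras instead. Let $E_\lambda=\prod_{\mu\ge\lambda}M_{k(\mu)}$, with quotient map $q_\lambda:E_\lambda\to Q$, and put
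$$Z_\lambda=\{(m,f)\in E_\lambda\oplus C([0,1],B(H)):f(0)=\Sigma q_\lambda(m)\}.$$
The homotopy $(m,f)\mapsto(m,f(s\,\cdot))$ retracts $Z_\lambda$ onto a copy of $E_\lambda$. By (T1), $Z_\lambda$ is QD.

Define ucp maps $\Psi_\lambda:P\to Z_\lambda$ by
$$\Psi_\lambda(x)=\big((\Phi_\mu(x))_{\mu\ge\lambda},\ s\mapsto\pi_s(x)\big).$$
They are isometric because $\pi_1$ is faithful. Moreover,
$$\|\Psi_\lambda(xy)-\Psi_\lambda(x)\Psi_\lambda(y)\|=\sup_{\mu\ge\lambda}\|\Phi_\mu(xy)-\Phi_\mu(x)\Phi_\mu(y)\|\to0.$$
Composing them with QD approximations of the $Z_\lambda$ gives a QD approximation of $P$. ∎

Given a simplicial graph with algebras $A_v$ at its vertices, the *full graph product* is the quotient of $*_{\mathbb C}A_v$ in which algebras at adjacent vertices commute.

**Corollary 3.1.** *A full graph product is QD if and only if the maximal tensor product of the vertex algebras over every finite clique is QD. In particular, full graph products of nuclear QD algebras are QD.*

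Boca's theorem is the edgeless case. Atkinson [At] proved the case $A_v=C(\mathbb T)$. The clique condition is not automatic for QD vertex algebras, by Moradi [Mo].

*Proof.* First let the vertex set $V$ be finite. For $W\subset V$, write $A_W$ for the graph product over $W$. There is a canonical homomorphism
$$\varepsilon_W:A_V\to A_W\otimes_{\min}\bigotimes\nolimits^{\min}_{v\notin W}A_v.$$
Its composition with $A_W\to A_V$ is $x\mapsto x\otimes1$. So $A_W$ embeds in $A_V$, which proves necessity.

For sufficiency, induct on $|V|$. If $V$ is not a clique, choose distinct nonadjacent vertices $v,w$. Then
$$A_V=A_{V\setminus v}*_{A_{V\setminus\{v,w\}}}A_{V\setminus w}.$$
The map $\varepsilon_{V\setminus v}\oplus\varepsilon_{V\setminus w}$ is injective on both factors, and its target is QD by induction. Apply Theorem A. Infinite graphs follow by taking inductive limits. ∎

**Corollary 3.2.** *If $G=G_1*_HG_2$ is residually amenable and $G_1,G_2$ are amenable, then $C^*(G)$ is QD.*

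This applies to $\mathbb Z^2\rtimes SL_2(\mathbb Z)$, for which [Sh] gives MF.

*Proof.* Map $C^*(G)$ to $\prod_LC^*(L)$, where $L$ runs over the amenable quotients of $G$. The target is QD by [TWW]. The canonical traces of these quotients converge on $C^*(G_i)$ to its canonical trace, which is faithful. So the map is injective on both factors. ∎

## 4. Amalgamation over scattered algebras

The next proposition corrects lifts so that they agree exactly on $C$.

**Proposition 4.1.** *Let $q:E\to D$ be a surjective homomorphism. Let $\varphi_i:A_i\to E$, $1\le i\le m$, be ucp maps such that the maps $\theta_i=q\varphi_i$ are compatible. Assume one of the following.*

- *(i) $C$ is scattered and the $A_i$ are nuclear.*
- *(ii) $C$ is scattered, the $A_i$ are exact, and $E$ is injective.*
- *(iii) $C$ is finite-dimensional.*

*Then there is a net of compatible families of ucp maps $\psi_i:A_i\to E$ with $q\psi_i\to\theta_i$ pointwise in norm.*

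*Proof.* **Step 1: reduction.** Let $\mathcal K$ be the convex set of tuples $(q\psi_i)_i$, where the $\psi_i:A_i\to E$ are compatible cp maps. We claim it suffices to put $(\theta_i)$ in the closure of $\mathcal K$ for pointwise weak\* convergence of maps into $D^{**}$.

Indeed, by Hahn–Banach it is then in the point-norm closure. To make the approximating maps unital, let $h=\psi_i(1)$, which does not depend on $i$, and let $g=\max(h,1)^{-1/2}$. Choose compatible states $\omega_i$ and replace $\psi_i$ by
$$a\mapsto g\psi_i(a)g+\omega_i(a)(1-ghg).$$
Since $q(h)\to1$, the limit is unchanged.

Assume (i) or (ii). The normal maps $\theta_i^{**}$ agree on $C^{**}$. Since $C$ is scattered, there are projections $e\in C^{**}$ increasing to $1$ such that $F=eC^{**}e$ is finite-dimensional. We have $\theta_i^{**}(eae)\to\theta_i(a)$ weak\*. So we may fix $e$ and approximate the tuple $(\theta_i^{**}(e\cdot e))_i$.

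**Step 2: maps into $E$.** There is a net of cp maps $\alpha_i:A_i^{**}\to E$ with $q\alpha_i\to\theta_i^{**}$ pointwise weak\*. To construct it, take $\beta:X\to A_i$ from (T5). In case (ii), extend $\varphi_i\beta$ to $A_i^{**}$ by injectivity. In case (i), approximate $\varphi_i\beta$ in norm by a composition of cp maps through a matrix algebra, and extend the first of these by Arveson's theorem.

Put $\delta_i=(\alpha_1-\alpha_i)|_F$. Then $q\delta_i\to0$ pointwise weakly in $D$, and $F$ is finite-dimensional. After passing to convex combinations of the tuples $(\alpha_i)$, we may assume that $\|q\delta_i\|\to0$.

**Step 3: correction.** Split the Choi matrices of $\delta_i$, one for each summand of $F$, into positive and negative parts. This gives $\delta_i=\delta_i^+-\delta_i^-$ with cp maps $\delta_i^\pm:F\to E$. Since $q$ commutes with functional calculus, $\|q\delta_i^\pm\|\to0$. Set
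$$\gamma_i=\delta_i^++\sum_{j\ne i}\delta_j^-.$$
Then $\alpha_i|_F+\gamma_i=\alpha_1|_F+\sum_j\delta_j^-$ does not depend on $i$.

Let $R_i:eA_i^{**}e\to F$ be a ucp extension of $\mathrm{id}_F$, and define
$$\psi_i(a)=\alpha_i(eae)+\gamma_iR_i(eae).$$
These maps are cp. They are compatible because $eCe\subset F$. Also $q\psi_i(a)\to\theta_i^{**}(eae)$ weak\*, as required.

In case (iii), perform Step 3 directly with $e=1$, $F=C$, $\alpha_i=\varphi_i$ and $R_i:A_i\to C$. ∎

*Proof of Theorem B.* Necessity is clear. Given asymptotically compatible QD approximations, apply Proposition 4.1 to $\varphi_i=(\varphi_{i,\lambda})_\lambda$, with $E=\prod M_{k(\lambda)}$ and $D=Q$ as in Section 3.

For given finite sets and $\epsilon>0$, we obtain compatible ucp maps $\psi_i$ with $\|q\psi_i(a)-q\varphi_i(a)\|<\epsilon$ on those sets. For large $\lambda$, the coordinates $\psi_{i,\lambda}$ are compatible and within $\epsilon$ of $\varphi_{i,\lambda}$ on those sets. Thus condition (c) of Theorem A holds. ∎

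For AF algebras this replaces the sufficient condition of [L+] by a necessary and sufficient one.

**Corollary 4.2.** *Let $\iota_i:C\to A_i$, $i=1,2$, be inclusions of AF algebras, with $C$ scattered. The following are equivalent.*

- *(a) $P$ is QD.*
- *(b) $P$ is stably finite.*
- *(c) If $x\in K_0(C)$ satisfies $\iota_{1*}x\ge0$ and $\iota_{2*}x\le0$, then both classes vanish.*

*Proof.* (a)⇒(b) is standard. For (b)⇒(c), write $\iota_{1*}x=[p]$ and $\iota_{2*}x=-[p']$. Then $[p\oplus p']=0$ in $K_0(P)$, so $p=p'=0$.

Assume (c). Choose finite-dimensional subalgebras $C^0\subset C$ and $C^0\subset A_i^0\subset A_i$ that almost contain given finite sets. Let $T_i$ be the integer matrix of $K_0(C^0)\to K_0(A_i^0)$. Nonzero projections over an AF algebra have nonzero classes. So by (c), no integer vector $x$ makes $(T_1x,-T_2x)$ nonnegative and nonzero.

Stiemke's theorem of the alternative, over $\mathbb Q$, gives strictly positive integer vectors $y_i$ with $y_1^{\mathsf T}T_1=y_2^{\mathsf T}T_2$. The faithful representations of the $A_i^0$ with multiplicities $y_i$ then agree on $C^0$ after a unitary conjugation. As the finite sets grow, their ucp extensions form asymptotically compatible QD approximations. Apply Theorem B. ∎

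*Proof of the "if" directions of Theorem D.* The argument works for finitely many factors. Choose a surjection $q:E=C^*(\mathbb F_\infty)\to P$. The inclusions $A_i\to P$ have ucp lifts. Proposition 4.1 gives compatible ucp maps $\psi_{i,\nu}:A_i\to E$ with $q\psi_{i,\nu}(a)\to a$.

Let $M$ be a von Neumann algebra. Since $E$ has the LP [Ki2], the algebra $E\otimes_{\max}M$ has a faithful representation $\sigma\times\rho$ on a space $H$ with $\rho$ normal. Represent $P\otimes_{\max}M$ faithfully on $H'$, and extend $q\otimes\mathrm{id}$ to a ucp map $T:B(H)\to B(H')$.

Since $C$ is nuclear, Lemma 2.1(b) extends the maps $\sigma\psi_{i,\nu}$ to ucp maps $\Phi_\nu:P\to\rho(M)'$. Let $\Lambda$ be a pointwise weak\* cluster point of the ucp maps
$$T\circ(\Phi_\nu\times\rho):P\otimes_{\rm nor}M\to B(H').$$
For $a\in A_i$ and $y\in M$,
$$\Lambda(a\otimes y)=\lim_\nu q\psi_{i,\nu}(a)\otimes y=a\otimes y.$$
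We finish as in [Pi1]. These tensors lie in the multiplicative domain of $\Lambda$ and generate $P\otimes_{\rm nor}M$. So $\Lambda$ is a homomorphism into $P\otimes_{\max}M$ that fixes the algebraic tensor product. The two norms therefore coincide, and (T3) gives the LP. ∎

## 5. Proof of Theorem C

Let $\Bbbk=\mathbb F_3((t^{-1}))$ be the field of Laurent series over the field with three elements, with $|t|=3$. Put
$$V=\mathbb F_3[t]^2,\qquad K=\Bbbk^2/V.$$
We identify $K$ with the Cantor set $\{(x,y):|x|,|y|<1\}$. It is the Pontryagin dual of $V$ through
$$\chi_v(z)=\zeta^{\operatorname{res}(v_1z_1+v_2z_2)},$$
where $\zeta\in\mathbb C$ is a primitive cube root of unity and $\operatorname{res}$ is the coefficient of $t^{-1}$. The linear maps
$$g_1(x,y)=(x+ty,\,y),\qquad g_2(x,y)=(x,\,y+tx)$$
have order three, are transposes of each other, and act on $V$ and $K$.

The following lemma is the standard spectral-measure argument for relative property (T); compare [Sha]. Its use against completely positive approximation is in the spirit of [ISW].

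**Lemma 5.1.** *Let $w$ be a unitary representation of $V$, and let $U_1,U_2$ be unitaries with $U_iw(v)U_i^*=w(g_iv)$. Suppose unit vectors $\eta_n$ are asymptotically invariant under $U_1$, $U_2$ and each $w(v)$. Then their distance to the space of $V$-fixed vectors tends to zero.*

*Proof.* Let $\mu_n$ be the spectral measure of $\eta_n$ on $K$. Then $\mu_n\to\delta_0$ weak\*, and $\|g_{i*}\mu_n-\mu_n\|\to0$ for $i=1,2$. The squared distance in question is $m_n=\mu_n(K\setminus\{0\})$. Put
$$Y_1=\{(x,y):|x|\le|y|,\ 0<|y|\le3^{-2}\},$$
and define $Y_2$ by exchanging the coordinates.

Points of $g_1Y_1$ and $g_1^2Y_1$ satisfy $|y|<|x|<1$. Hence the three sets $g_1^jY_1$ are pairwise disjoint in $K\setminus\{0\}$, and $\mu_n(Y_1)\le m_n/3+o(1)$. The same bound holds for $Y_2$. Since $Y_1\cup Y_2\cup\{0\}$ is a clopen neighbourhood of $0$, we get $m_n\le\frac23m_n+o(1)$. ∎

Fix $\xi\in\Bbbk\setminus\mathbb F_3(t)$. For $v\in V$, let $\tau_v$ be translation of $K$ by $\xi v$. This is a free action of $V$, and $g_i\tau_vg_i^{-1}=\tau_{g_iv}$. Define two groups of affine maps, each isomorphic to $(\mathbb Z/3)^2$:
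$$G_1=\langle g_1,\tau_{(1,0)}\rangle,\qquad G_2=\langle g_2,\tau_{(0,1)}\rangle.$$
Together they generate every $\tau_v$, because $(g_1-1)(0,y)=(ty,0)$ and $(g_2-1)(x,0)=(0,tx)$. Put
$$G=G_1*G_2,\qquad B_i=C(K)\rtimes G_i,\qquad P_0=B_1*_{C(K)}B_2=C(K)\rtimes_{\max}G,$$
and write $u_g$ for the canonical unitaries. Each $B_i$ is AF, since $K$ has arbitrarily fine $G_i$-invariant clopen partitions. Haar measure gives compatible faithful traces on the $B_i$.

For $n\geq1$, let $C_n\subset C(K)$ consist of the functions constant on cosets of $K_n=\{|x|,|y|\le3^{-n}\}$. These finite-dimensional algebras increase and have dense union.

**Proposition 5.2.**

*(a) There are representations $\rho_{i,n}:B_i\to M_{k_n}$ that agree on $C_n$ and form QD approximations.*

*(b) There is no asymptotically multiplicative sequence of ucp maps from $P_0$ to matrix algebras.*

*Proof.* (a) For $z\in K$, represent $B_i$ on $\ell^2(G_i)$ by $f\delta_g=f(gz)\delta_g$ and $u_h\delta_g=\delta_{hg}$. Let $\rho_{i,n}$ be the sum of these representations as $z$ runs over representatives of $K/K_{n+1}$. Its dimension does not depend on $i$.

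If $f\in C_n$ and $g\in G_i$, then $f\circ g\in C_{n+1}$. Hence the normalized trace of $\rho_{i,n}(f)$ is the Haar integral of $f$. The two restrictions to $C_n$ are therefore equivalent, and we conjugate to make them equal. The normalized traces of $\rho_{i,n}$ converge to the faithful trace on $B_i$. It follows that $\|\rho_{i,n}(b)\|\to\|b\|$.

(b) Suppose there is such a sequence. Let $\pi$ be the direct sum of its Stinespring dilations, and let $p_n$ be the corresponding finite-rank projections. For $x\in P_0$, the commutator $[\pi(x),p_n]$ tends to zero in norm and has rank at most $2\operatorname{rank}p_n$. So the Hilbert–Schmidt unit vectors $T_n=p_n/\|p_n\|_2$ satisfy $\|[\pi(x),T_n]\|_2\to0$.

Apply Lemma 5.1 on the Hilbert–Schmidt operators, with
$$w(v)=\operatorname{Ad}\pi(\chi_v),\qquad U_1=\operatorname{Ad}\pi(u_{g_2}^*),\qquad U_2=\operatorname{Ad}\pi(u_{g_1}^*).$$
After a perturbation tending to zero, the unit vectors $T_n$ commute with $\pi(C(K))$.

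Let $e_z$ be the spectral projection of $\pi|_{C(K)}$ at the point $z$. The eigenspaces of $T_n^*T_n$ for nonzero eigenvalues are finite-dimensional and $C(K)$-invariant, so they lie under $\sum_ze_z$. Thus $\eta_n(z)=\|T_ne_z\|_2$ defines a unit vector in $\ell^2(K)$, where $K$ is now regarded as a discrete set. Since $\pi(u_g)e_z\pi(u_g)^*=e_{gz}$,
$$\|g\eta_n-\eta_n\|\le\|\pi(u_g)T_n\pi(u_g)^*-T_n\|_2\to0\qquad(g\in G).$$

Apply Lemma 5.1 again, this time to the permutations $\tau_v$, $g_1$, $g_2$ of $K$. It gives a nonzero vector of $\ell^2(K)$ fixed by every $\tau_v$. This is impossible, because $V$ is infinite and acts freely. ∎

This proves the first assertion of Theorem C. For the second, let
$$N=\{\zeta^j\chi_v:j\in\mathbb Z/3,\ v\in V\}\subset C(K).$$
This is a $G$-invariant elementary abelian $3$-group, and
$$\Gamma=N\rtimes G=(N\rtimes G_1)*_N(N\rtimes G_2)$$
is an amalgam of locally finite groups. The constant function $\zeta$ is a central element of order three in $\Gamma$. The direct summand of $C^*(\Gamma)$ on which it acts as the scalar $\zeta$ is $C(K)\rtimes_{\max}G=P_0$. Hence $C^*(\Gamma)$ is not QD. ∎

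## 6. The "only if" directions of Theorem D

Two sequences of maps are *asymptotic* if their difference tends to zero pointwise in norm. Let $Y$ be a compact metric space. An *obstruction over $Y$* consists of separable algebras $S_1,S_2\supset C(Y)$ and asymptotically compatible ucp maps $\kappa_{i,n}:S_i\to M_{k_n}$ that are not asymptotic to any sequence of compatible ucp pairs.

We construct two obstructions and then transplant them to $C$.

**Lemma 6.1.** *There is an obstruction over the Cantor set with $S_1,S_2$ nuclear. There is an obstruction over $\mathbb N\cup\{\infty\}$ in which $S_1,S_2$ have the LP.*

*Proof.* For the first, take $S_i=B_i$ and $\kappa_{i,n}=\rho_{i,n}$. Compatible ucp maps asymptotic to these would extend to $P_0$ by Lemma 2.1. The extensions would be asymptotically multiplicative, as in Section 3. This contradicts Proposition 5.2(b).

Now let $Y=\mathbb N\cup\{\infty\}$. The algebras $D_n=B_1*_{C_n}B_2$ have the LP by Section 4. They form an inductive system with surjective maps and limit $P_0$. Write $q_n:D_1\to D_n$ for the connecting maps, and put
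$$S_1=\Big\{(x_n)\in\prod D_n:\|x_n-q_n(x)\|\to0\text{ for some }x\in D_1\Big\}.$$
This separable C\*-algebra contains $C(Y)$ as the convergent scalar sequences, and $S_1/\bigoplus D_n=P_0$.

Consider the endomorphism of $S_1$ that keeps the first $m$ coordinates and replaces the later ones by the images of $x_m$. It factors through $D_1\oplus\dots\oplus D_m$ and tends pointwise to the identity as $m\to\infty$. Liftable ucp maps on a separable algebra form a point-norm closed set (Arveson; [BO, App. C]). So $S_1$ has the LP.

Let $S_2=C(Y)\oplus\mathbb C$, containing $C(Y)$ through $f\mapsto(f,f(\infty))$. Define homomorphisms
$$\kappa_{1,n}((x_j)_j)=(\rho_{1,n}*\rho_{2,n})(x_n),\qquad \kappa_{2,n}(f,\lambda)=\lambda1.$$
On $C(Y)$ these are evaluation at $n$ and at $\infty$, so they are asymptotically compatible.

Suppose compatible ucp maps $\sigma_{i,n}$ are asymptotic to them. Then $\epsilon_n=\|\sigma_{2,n}(1,0)\|\to0$. Let $p_m\in C(Y)$ be the indicator of $\{1,\dots,m\}$. In $S_2$ we have $p_m\le(1,0)$, so compatibility gives $\|\sigma_{1,n}(p_m)\|\le\epsilon_n$ for every $m$.

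The $p_m$ are central in $S_1$. Hence
$$x\mapsto\lim_m\sigma_{1,n}((1-p_m)x)$$
is a cp map within $\epsilon_n$ of $\sigma_{1,n}$, and it vanishes on $\bigoplus_j D_j$. After normalization these maps are asymptotically multiplicative ucp maps on $P_0$. This again contradicts Proposition 5.2(b). ∎

**Lemma 6.2.** *Let $C\subset\widetilde C$ be separable. Suppose either that $C$ is infinite-dimensional and $Y=\mathbb N\cup\{\infty\}$, or that $C$ is not scattered and $Y$ is the Cantor set. Then there are ucp maps $\iota:C(Y)\to C$ and $\Theta:\widetilde C\to C(Y)$ with $\Theta\iota=\mathrm{id}$.*

*Proof.* Choose a self-adjoint $h\in C$ whose spectrum $X$ is infinite in the first case and uncountable in the second. Let $Z$ be the compact metrizable space of states of $\widetilde C$ that restrict to characters of $C^*(1,h)$. Restriction is a continuous surjection $Z\to X$.

It has a continuous section $y\mapsto\omega_y$ over a copy of $Y$ in $X$. In the first case, take a convergent sequence in $Z$ whose terms and limit lie over distinct points. In the second, take a Borel section and a nonatomic probability measure on $X$. By Lusin's theorem the section is continuous on a compact set of positive measure, and that set contains a Cantor set.

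Put $\Theta(c)(y)=\omega_y(c)$. Extend each $f\in C(Y)$ to a function $\tilde f$ on $\mathbb R$, affinely on the bounded gaps of $Y$ and constantly on the unbounded ones. Then $\iota(f)=\tilde f(h)$ is ucp and $\Theta\iota=\mathrm{id}$. ∎

The next lemma is a variant of the Effros–Haagerup argument used in [Bo2, Proposition 6]. Write $E=\prod M_{k_n}$, $J=\bigoplus M_{k_n}$ and $Q=E/J$.

**Lemma 6.3.** *Let $A$ be separable with the LLP, let $\theta:A\to Q^{**}$ be ucp, and let $X\subset A$ be an operator system with $\theta(X)\subset Q$. There are ucp maps $\Phi_n:A\to M_{k_n}$ such that $(\Phi_n(x))_n$ lifts $\theta(x)$ for every $x\in X$.*

*Proof.* By a diagonal argument we may assume that $X$ is finite-dimensional. Choose a unital self-adjoint linear lift $(\theta_n):X\to E$, and write $\mathbb B=B(\ell^2)$. The inclusion $Q\otimes_{\max}\mathbb B\to Q^{**}\otimes_{\max}\mathbb B$ is isometric. By (T2), every $x\in X\otimes\mathbb B$ therefore satisfies
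$$\limsup_n\|(\theta_n\otimes\mathrm{id})(x)\|\le\|(\theta\otimes\mathrm{id})(x)\|_{Q\otimes_{\max}\mathbb B}\le\|x\|_{\min}.$$
The first inequality holds because its left side is the norm in $(E\otimes_{\min}\mathbb B)/(J\otimes_{\min}\mathbb B)$.

Take $x=\bigoplus x_n$, where $x_n$ is a norm-one matrix over $X$ that attains $\|\theta_n\|_{cb}$ up to $1/n$. This element lies in $X\otimes\mathbb B$ because $X$ is finite-dimensional. We obtain $\|\theta_n\|_{cb}\to1$.

Write $\theta_n=\theta_n^+-\theta_n^-$ as in (T4). Evaluating at $1$ gives $1+2\|\theta_n^-\|\le\|\theta_n\|_{cb}$. So $\|\theta_n^-\|\to0$, and we take $\Phi_n$ to be the normalization of $\theta_n^+$. ∎

*Completion of the proof of Theorem D.* Assume that $C$ is not scattered in part (1), or infinite-dimensional in part (2). Take $Y,\iota,\Theta$ from Lemma 6.2, and the corresponding obstruction $(S_i,\kappa_{i,n})$ from Lemma 6.1.

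**The factors.** Let $\mathbb K$ denote the compact operators on $\ell^2$, and put $r=e_{11}\otimes1$. There is a homomorphism $\varrho:\widetilde C\to M(\mathbb K\otimes C(Y))$ with
$$r\varrho(c)r=e_{11}\otimes\Theta(c).$$
To obtain it, form the Stinespring Hilbert $C(Y)$-module of $\Theta$ and add $\ell^2\otimes C(Y)$, with any representation of $\widetilde C$ on $\ell^2$. Then apply Kasparov's stabilization theorem to the complement of the cyclic vector. Define
$$A_i=\{(c,\varrho(c)+x):c\in\widetilde C,\ x\in\mathbb K\otimes S_i\}\subset\widetilde C\oplus M(\mathbb K\otimes S_i).$$
This is a split extension of $\widetilde C$ by $\mathbb K\otimes S_i$, and it contains $\widetilde C$ through $c\mapsto(c,\varrho(c))$. Identify $rA_ir$ with $S_i$. Compression by $r$ is then a ucp map $R_i:A_i\to S_i$ extending $\Theta$.

In part (1), the $A_i$ are nuclear. In part (2), they have the LP by (T3), as follows. A commuting pair of representations of $A_i$ and a von Neumann algebra $M$ splits into two pieces. One factors through $\widetilde C$, and so is nor-continuous. On the other, $\mathbb K\otimes S_i$ acts nondegenerately. There the norm of a tensor is the supremum of the norms of its compressions to $M_n(S_i)\otimes M$. On these algebras max equals nor, and the compressions are nor-contractive by (T3). So this piece is nor-continuous too.

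**Failure of the LLP.** Suppose $P=A_1*_CA_2$ has the LLP. The ucp maps $A_i\to Q$ induced by $(\kappa_{i,n}R_i)_n$ agree on $\widetilde C$, which is a retract of both factors. By Lemma 2.1(b), they extend to a ucp map $A_1*_{\widetilde C}A_2\to Q^{**}$. Compose it with the quotient map from $P$, and apply Lemma 6.3 to $X=A_1+A_2$. We obtain ucp maps $\Phi_n:P\to M_{k_n}$ whose restrictions $\varphi_{i,n}$ to $A_i$ are asymptotic to $\kappa_{i,n}R_i$.

In particular, $\varphi_{i,n}(r)\to1$. Stinespring's theorem gives
$$\|\varphi_{i,n}-\varphi_{i,n}(r\cdot r)\|_{cb}\le2\|1-\varphi_{i,n}(r)\|^{1/2}\to0.$$
The cp maps $\sigma_{i,n}=\varphi_{i,n}|_{S_i}$ are asymptotic to $\kappa_{i,n}$. For $f\in C(Y)$ we have $r\iota(f)r=f$ in $S_i$. So both restrictions $\sigma_{i,n}|_{C(Y)}$ approach $\Phi_n\iota$ in cb norm, and
$$\delta_n=(\sigma_{1,n}-\sigma_{2,n})|_{C(Y)}\quad\text{satisfies}\quad\|\delta_n\|_{cb}\to0.$$

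By (T4), $\delta_n=\delta_n^+-\delta_n^-$ for cp maps on $C(Y)$ whose norms tend to zero. Extend $\delta_n^-$ to $S_1$ and $\delta_n^+$ to $S_2$ by Arveson's theorem. Then $\sigma_{1,n}+\delta_n^-$ and $\sigma_{2,n}+\delta_n^+$ agree on $C(Y)$. After normalization they are compatible ucp maps asymptotic to the $\kappa_{i,n}$. This contradicts the definition of an obstruction. ∎
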